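# A short proof that vertex algebra coinvariants form a semisimple cohomological field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damiolini, Gibney and Tarasca showed that the Chern characters of the bundles of coinvariants of a vertex algebra of CohFT-type form a semisimple cohomological field theory. We prove this without assuming factorization, propagation of vacua, local freeness, the Verlinde formula, or a tensor structure on modules. The gluing and unit axioms come from one interchange of two residues. Semisimplicity comes from counting the ranks of $n$ projectors.

## 1. Introduction

Let $V$ be a vertex operator algebra of *CohFT-type*: simple, self-contragredient, rational and $C_2$-cofinite, with $V=\bigoplus_{d\ge0}V_d$ and $V_0=\mathbb C\mathbf 1$. Let $\mathscr W$ be its finite set of simple modules, and write $W'$ for the contragredient of $W$. Let $\mathbb V_g(M)$ be the sheaf of coinvariants on $\overline{\mathcal M}_{g,n}$ attached to modules $M=(M^1,\dots,M^n)$. Finitely generated modules are finite sums of simple ones and coinvariants are additive, so we take all $M^i$ in $\mathscr W$.

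Give $\mathcal F=\bigoplus_{W\in\mathscr W}\mathbb Q h_W$ the pairing $\eta(h_X,h_W)=\delta_{X,W'}$ and the product
$$h_Xh_J=\sum_K N_{XJ}^K h_K,\qquad N_{XJ}^K=\operatorname{rank}\mathbb V_0(X,J,K').$$

**Theorem** ([DGT3, Theorem 1]). *The sheaves $\mathbb V_g(M)$ are vector bundles, and their Chern characters form a semisimple cohomological field theory on $(\mathcal F,\eta,h_V)$. More precisely, besides the evident symmetry in the marked points, the following hold.*

*(i) For the two kinds of gluing map $\xi$,*
$$\xi^*\mathbb V_g(M)\cong\bigoplus_W\mathbb V_{g-1}(M,W,W'),\qquad \xi^*\mathbb V_{g_1+g_2}(M_1,M_2)\cong\bigoplus_W\mathbb V_{g_1}(M_1,W)\boxtimes\mathbb V_{g_2}(M_2,W').$$

*(ii) For the forgetful map $\pi$ we have $\pi^*\mathbb V_g(M)\cong\mathbb V_g(M,V)$. Also $\operatorname{rank}\mathbb V_0(X,W,V)=\delta_{X,W'}$.*

*(iii) The algebra $\mathcal F\otimes\mathbb C$ is semisimple.*

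### Earlier proofs

The proof in [DGT3] follows the affine case [MOPPZ]. For (i) and (ii) it quotes propagation of vacua and the factorization and vector bundle theorems of [DGT1, DGT2]. The algebraic proofs of these use induced modules over Zhu's algebra and completed enveloping algebras [DGT2, DGK, Gr]. The analytic proof builds a "dual fusion product" by single and double propagation of conformal blocks [Gui, GZ].

For (iii), [DGT3] uses Beauville's argument [Be], which needs the duality
$$N_{XJ}^K=N_{X'K}^J.\tag{$*$}$$
It deduces $(*)$ by passing to a totally degenerate rational curve with a vacuum on each component. Such a curve carries at most two other markings, so that reduction does not reach $(*)$.

In fact $(*)$ does not follow from the rank identities implied by (i) and (ii). The ring $\mathbb Z[y]/(y^3-y-1)$, with basis $1,y,y^2$ and $y'=y^2$, satisfies those identities and has nonnegative structure constants. Yet $yy'=1+y$ is not self-dual.

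The identity $(*)$ does follow from Huang's Verlinde formula [H2]. The simplest route I know in the literature first constructs a braided tensor category of modules ([HL, H1] or [DW]). It then applies the rigidity theorem of Etingof and Penneys [EP], recently extended in [Mc]. That theorem is proved by showing that $n!$ braids would otherwise be linearly independent.

### What is new

The theorem is known. The two main steps have new and simpler proofs.

1. **Gluing and unit (§3).** The module structure on the dual fusion product is obtained by evaluating one double residue in two orders. No analysis, induced module or enveloping algebra is needed. Propagation of vacua becomes a consequence instead of an ingredient.
2. **Semisimplicity (§6).** The idea of contradicting a growth bound is due to [EP]. We replace their $n!$ braids by $n$ projectors on a single space of blocks, with the points placed on $n$ rays. No tensor category, braid computation or modular invariance is needed.

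The remaining steps adapt standard arguments, and are proved here so that nothing is hidden. They are finite generation [AN, DGT2], the sewing element [TUY], and convergence by a regular singular equation [H1, Gui]. Dual fusion products go back to [KL, HL], and the geometric form of the Jacobi identity to [BD].

## 2. Definitions and inputs

Grade $W\in\mathscr W$ as $\bigoplus_{d\ge0}W_d$ with $W_0\neq0$. The pieces are finite-dimensional [DLM]. Let $D$ be the degree operator, so that $L_0-D$ is a scalar. Let $\epsilon_d\in W_d\otimes W'_d$ be the canonical element.

Write $Y(a,t)=\sum a_{(l)}t^{-l-1}$, and let $\nu$ be the conformal vector. For homogeneous $a$ put $a_m=a_{(m+\deg a-1)}$, and extend linearly in $a$. This operator lowers degree by $m$. By the definition of $W'$, its transpose is $(\gamma a)_{-m}$, where $\gamma=e^{L_1}(-1)^{L_0}$.

We use four standard facts about modules. None of them involves a curve.

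* **(A)** Every weak $V$-module is a direct sum of members of $\mathscr W$ [ABD].
* **(B)** There is $k$ such that, for every $W\in\mathscr W$ and every $l_0$, the vectors $a_{(-l)}w$ with $a\in V_{\le k}$, $l\ge l_0$, $w\in W$ span a subspace of finite codimension. This is immediate from the spanning set of [Bu, Theorem 1].
* **(C)** The vectors of $W\in\mathscr W$ killed by all $a_m$ with $m>0$ form $W_0$. Under the operators $a_0$, the spaces $W_0$ are simple and pairwise non-isomorphic [Zhu, DLM].
* **(D)** Evaluation at $\mathbf 1$ identifies $\operatorname{Hom}_V(V,W)$ with the vectors killed by all $a_{(l)}$ with $l\ge0$ [LL, §4.7].

### Coinvariants

We recall the definitions of [FBZ, DGT2]. A *marked curve* is a projective nodal curve $C$ with distinct smooth points $P=\{P_i\}$, formal coordinates $t_i$ and labels $M^i\in\mathscr W$, such that $C\setminus P$ is affine. It need not be connected or stable. We also write $M=\bigotimes M^i$.

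Let $\mathscr A=\mathscr V\otimes\omega_C$, where $\mathscr V$ is the vertex algebra sheaf. It is a union of vector bundles $\mathscr A_{\le k}$ with fibre $V_{\le k}$, defined in families compatibly with base change. A coordinate $t$ at a smooth point identifies $\mathscr A$ with $V\otimes\mathcal O\,dt$. Near a node $xy=q$, it is free on the sections
$$x^{L_0}a\,\frac{dx}x=-\,y^{L_0}\gamma a\,\frac{dy}y,\tag{1}$$
where $a$ runs through a basis of $V$. The two sides are written in the coordinates $x$ and $y$ respectively.

A local section $a\,t^l dt$ acts on modules as $a_{(l)}$. A section over $C\setminus P$ acts on $M$ by the sum of its expansions at the $P_i$. The *coinvariants* are $M/H^0(C\setminus P,\mathscr A)M$, and their dual is the space of *blocks* $B(C;M)$. Coinvariants commute with base change because $C\setminus P$ is affine.

On $\overline{\mathcal M}_{g,n}$ one locally chooses coordinates and adds auxiliary points labelled $V$. Different choices are identified by coordinate changes and by the maps $m\mapsto m\otimes\mathbf 1$. We prove below that these maps are isomorphisms.

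Two formal properties of this construction hold for any vertex operator algebra.

* **(E)** The action is covariant under coordinate changes [FBZ, §§6.5, 7.3]. Passing from the coordinate $t/q$ to $t$ acts by $q^D$, and all coordinate changes fix $W_0$. Covariance for the module $V$ says that
$$\mu\big(f(x,y)\,a\,dx\boxtimes b\,dy\big)=\Big(\operatorname{Res}_{x=y}f(x,y)\,Y(a,x-y)b\,dx\Big)dy$$
is independent of coordinates. Thus, on a smooth curve, $\mu$ sends sections of $\mathscr A\boxtimes\mathscr A$ with poles on the diagonal to sections of $\mathscr A$.
* **(F)** For a family of *smooth* marked curves, each vector field $\theta$ on the base lifts locally to an operator $\nabla_\theta$ on coinvariants satisfying the Leibniz rule [FBZ, Ch. 17; DGT1, §7]. Explicitly, lift $\theta$ to $C\setminus P$ and write the lift as $\theta+g_i\partial_{t_i}$ near $P_i$. Then $\nabla_\theta=\theta-\sum_i\operatorname{Res}g_iY(\nu,t_i)dt_i$. Its commutator with a section of $\mathscr A$ is the Lie derivative of that section.

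## 3. Moving the Jacobi identity across a curve

Let $C$ be a smooth marked curve, and let $Q$ be a set of $r$ further points with coordinates. Put $U=C\setminus(P\cup Q)$ and $\Gamma=H^0(U,\mathscr A)$. Let $\Gamma$ act on the full dual $M^*$ by
$$(\sigma\phi)(m)=-\phi(\sigma m).\tag{2}$$
Call $\phi$ *continuous* if, for each $k$, it is killed by all $\sigma\in H^0(U,\mathscr A_{\le k})$ that vanish to sufficiently high order along $Q$. Let $\mathcal S\subset M^*$ be the space of continuous functionals.

**Lemma 1.** *The space $\Gamma$ preserves $\mathcal S$. It acts, by expansion along $Q$, through commuting weak $V$-module structures $Y_p$ on $\mathcal S$, one for each $p\in Q$.*

*Proof.* Let $F$ be a section of $\mathscr A\boxtimes\mathscr A$ on $U\times U$ with poles on the diagonal. Near a pair of points $(p,p')$ it is a finite sum of terms $f(x,y)\,a\,dx\boxtimes b\,dy$. We suppress that sum and put
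$$F_P^{>}=\sum_{p,p'\in P}\operatorname{Res}_x\operatorname{Res}_y f\,Y_p(a,x)Y_{p'}(b,y),\qquad F_P^{<}=\sum_{p,p'\in P}\operatorname{Res}_y\operatorname{Res}_x f\,Y_{p'}(b,y)Y_p(a,x).$$
Here $Y_p$ acts on the factor of $M$ at $p$. When $p=p'$, we expand $f$ in $|x|>|y|$ in the first formula and in $|x|<|y|$ in the second. The terms with $p\ne p'$ agree, so the Jacobi identities of the $M^i$ give
$$F_P^>-F_P^<=\mu(F)\quad\text{on }M.\tag{3}$$

In particular $[\sigma,\tau]=\mu(\sigma\boxtimes\tau)$ on $M$, and hence on $M^*$. For fixed $\tau$ and $k$, the right side is a differential operator in $\sigma\in\mathscr A_{\le k}$ with values in some $\mathscr A_{\le k'}$. Therefore $\tau\phi$ is continuous whenever $\phi$ is.

Since $C\setminus P$ is affine, any Laurent expansions along $Q$ can be matched to any order by an element of $\Gamma$. So each local section $a\,t^ldt$ at $p\in Q$ acts on $\mathcal S$ by approximation. This defines fields $Y_p(a,t)$ on $\mathcal S$, and hence operators $F_Q^>$ and $F_Q^<$. The residue theorem gives $Y_p(\mathbf 1,t)=\mathrm{id}$.

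The key identity is, for $\phi\in\mathcal S$ and $m\in M$,
$$\phi(F_P^>m)=-\sum_{p\in Q,\;p'\in P}\operatorname{Res}_x\operatorname{Res}_y f(x,y)\,\big\langle Y_p(a,x)\phi,\;Y_{p'}(b,y)m\big\rangle=(F_Q^<\phi)(m).\tag{4}$$
The middle expression is a finite sum. The order of its residues is irrelevant, because $p\neq p'$.

For the first equality, expand $F$ in $y$ at $p'\in P$. The coefficients, as sections in $x$, belong to $\Gamma$, and only finitely many contribute. Move them onto $\phi$ by (2). For the second equality, expand $F$ in $x$ at $p\in Q$. The coefficients, as sections in $y$, again belong to $\Gamma$. Move them onto $m$ by (2).

Exchanging the two variables gives $\phi(F_P^<m)=(F_Q^>\phi)(m)$. With (2) and (3), this yields
$$(F_Q^>-F_Q^<)\phi=\mu(F)\phi.\tag{5}$$

Now fix $\phi$, restrict $F$ to $\mathscr A_{\le k}\boxtimes\mathscr A_{\le k}$, and bound its poles along the diagonal, $Q\times C$ and $C\times Q$. Each term of (5) then depends only on finite jets of the numerator of $F$ at the points of $Q\times Q$. These jets can be prescribed freely, since $(C\setminus P)^2$ is affine. Jets concentrated at $(p,p)$ give the Jacobi identity for $Y_p$. Jets concentrated at $(p,p')$ with $p\neq p'$ show that $Y_p$ and $Y_{p'}$ commute. ∎

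Apply (A) to the $r$ actions in turn. This is allowed because each multiplicity space $\operatorname{Hom}_V(W,\mathcal S)$ embeds in $\mathcal S$ by evaluation at a nonzero vector, and so is a weak module for the other actions. By (2), an equivariant map $W^1\otimes\dots\otimes W^r\to\mathcal S$ is the same thing as a block with labels $W^1,\dots,W^r$ along $Q$. Hence
$$\bigoplus_{W^1,\dots,W^r}B(C;M,W^1,\dots,W^r)\otimes W^1\otimes\dots\otimes W^r\ \xrightarrow{\ \sim\ }\ \mathcal S,\qquad \psi\otimes w\mapsto\psi(\,\cdot\otimes w).\tag{6}$$

**Proposition 2.** *Let $C$ be any marked curve.*

*(a) For an additional smooth point, $\psi\mapsto\psi(\,\cdot\otimes\mathbf 1)$ is an isomorphism $B(C;M,V)\to B(C;M)$.*

*(b) If $\widetilde C$ is the normalization of $C$ at one node, then $\psi\mapsto\psi(\,\cdot\otimes\epsilon_0)$ is an isomorphism $\bigoplus_WB(\widetilde C;M,W,W')\to B(C;M)$.*

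*Proof.* Apply (6) to the full normalization $\widehat C$. Take $Q$ to consist of the preimages of all nodes, and optionally one more smooth point.

The sections of $\mathscr A$ on $C\setminus P$ are the elements of $\Gamma$ that satisfy local regularity conditions along $Q$. These conditions hold for sections of $\mathscr A_{\le k}$ vanishing to order $k$. By approximation, $B(C;M)$ is therefore the subspace of $\mathcal S$ killed by all regular local sections. We compute this subspace factor by factor in (6).

At the smooth point, the operators are the $a_{(l)}$ with $l\ge0$. By (D), their joint kernel in $W$ is $\mathbb C\mathbf 1$ if $W=V$, and zero otherwise.

At a node, (1) shows that the operators are
$$a_m\otimes1,\quad 1\otimes a_m\quad(m>0),\qquad a_0\otimes1-1\otimes(\gamma a)_0 .$$
By (C), their joint kernel in $W\otimes X$ consists of the linear maps $X'_0\to W_0$ commuting with all $a_0$. This is $\mathbb C\epsilon_0$ if $X=W'$, and zero otherwise.

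So $B(C;M)$ is the direct sum of the spaces of blocks on $\widehat C$ with a pair of labels $W,W'$ at each node. This holds both with and without an extra point labelled $V$. Comparing with the same description of $B(C;M,V)$ and $B(\widetilde C;M,W,W')$ gives (a) and (b). ∎

## 4. Vector bundles, gluing and unit

Let $x,y$ be coordinates on the two branches of a node of $C$. The *formal smoothing* of that node is, modulo each $q^N$, the trivial deformation away from the node glued to $xy=q$. For $\psi\in B(\widetilde C;M,W,W')$ put
$$\Phi_q(m)=\sum_{d\ge0}q^d\,\psi(m\otimes\epsilon_d).\tag{7}$$

**Lemma 3.** *Modulo each $q^N$, the functional $\Phi_q$ is a block on the formal smoothing.*

*Proof.* A section $\sigma$ on the smoothing restricts, away from the node, to a polynomial in $q$ whose coefficients are meromorphic sections on $\widetilde C$. Since $\psi$ is a block, we may move the action of $\sigma$ from $M$ to $W\otimes W'$.

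Near the node, $\sigma$ is a sum of terms $x^iy^j$ times (1). Such a term acts as $q^ja_{i-j}\otimes1-q^i\,1\otimes(\gamma a)_{j-i}$. Regard $\sum q^d\epsilon_d$ as the operator $q^D$. Its image is $q^ja_{i-j}q^D-q^iq^Da_{i-j}=0$. ∎

**Proposition 4.** *The coinvariants of a family of marked curves form a vector bundle.*

*Proof.* By base change, it suffices to treat a versal family over a smooth irreducible affine base $S$.

*Coherence.* Take $k$ as in (B). Since $P$ is relatively ample, $H^1(\mathscr A_{\le k}(NP))=0$ for some $N$. Let $a\in V_{\le k}$ be homogeneous and let $l>k+N$. Then some section of $\mathscr A_{\le k}$ has expansion $a\,t_i^{-l}dt_i$ at $P_i$ and $0$ at the other marked points, up to errors with poles of order at most $N$.

The main term raises degree by at least $l-1$, and the errors by at most $k+N-1$. So any vector $a_{(-l)}m$, with $m$ homogeneous and $a$ acting on the $i$-th factor, is congruent to a combination of vectors of lower degree. By (B), such vectors span $M$ in all large degrees. Hence the coinvariants are finitely generated.

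*Local freeness at a closed point $s$.* Use induction on the number of nodes of $C_s$. If there are none, (F) gives a connection near $s$, and a coherent sheaf with a connection is locally free.

Otherwise, the formal smoothing of one node gives a map $\operatorname{Spec}\mathbb C[[q]]\to S$. Its generic point lies in the locus with fewer nodes, where the sheaf is locally free by induction. Let $E$ be the pulled-back module. By Proposition 2(b) and Lemma 3, every functional on $E/qE$ lifts to $E/q^NE\to\mathbb C[q]/(q^N)$ for all $N$. So the finite module $E$ is free. Thus the fibre dimension at $s$ equals the generic rank, and the sheaf is free near $s$. ∎

The maps $m\mapsto m\otimes\mathbf 1$ and $m\mapsto(m\otimes\epsilon_0)_W$ are defined on coinvariants in families, because regular local sections kill $\mathbf 1$ and $\epsilon_0$. By Propositions 2 and 4 they are isomorphisms of vector bundles.

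**Proof of (i).** The second map commutes with adding auxiliary points. By (E), it commutes with coordinate changes, which fix $\epsilon_0$. So it is defined globally. In the separating case, the coinvariants of a disjoint union are the tensor product of those of its parts. ∎

**Proof of (ii).** Where forgetting the last point $p$ contracts no component, inserting $\mathbf 1$ gives the isomorphism. An isomorphism of vector bundles on a smooth stack extends across codimension two. So it suffices to extend it across a general point of each divisor $p=P_i$.

There the contracted curve is smooth, and we may assume that it carries an auxiliary marked point. Let $t$ be a local coordinate at $P_i$ and put $q=t(p)$. The stable family is the blow-up along $t=q=0$, and $t/q$ is a coordinate on it at $P_i$. By insertion of $\mathbf 1$ on this family, $\mathbb V_g(M,V)$ is its bundle of coinvariants of $M$.

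By (E), the isomorphism from this bundle to $\pi^*\mathbb V_g(M)$ is given for $q\ne0$ by $q^D$ on the factor $M^i$. This formula is regular at $q=0$, where its image is spanned by $M^i_0\otimes\bigotimes_{j\neq i}M^j$. By Lemma 1 with $Q=\{P_i\}$, a block is a homomorphism out of the simple module $M^i$. So a block that vanishes on this image is zero. The extended map is thus a surjection of bundles of equal rank, hence an isomorphism.

Finally, by Proposition 2(a), $\operatorname{rank}\mathbb V_0(X,W,V)$ is the dimension of the space of blocks on $(\mathbb P^1,0,\infty)$ with labels $X,W$. By (1) with $q=1$, the sections there act by $a_m\otimes1-1\otimes(\gamma a)_{-m}$ for $m\in\mathbb Z$. So that space is $\operatorname{Hom}_V(X,W')$. ∎

## 5. Cutting along circles

Let $z=(z_1,\dots,z_n)$ be distinct points of $\mathbb C$, with $n\geq 2$. Write $B_z(M^1,\dots,M^n;K)$ for the blocks on $\mathbb P^1$ with $M^i$ at $z_i$ and $K'$ at $\infty$, in the coordinates $t-z_i$ and $1/t$. Such a block $\phi$ has components $\phi_d:M\to K_d$.

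By (i) and (ii), $\mathcal F$ is a commutative associative algebra with unit $h_V$, and
$$\dim B_z(M^1,\dots,M^n;K)=\text{the coefficient of }h_K\text{ in }h_{M^1}\cdots h_{M^n}.\tag{8}$$
The operators in (F) are here $\partial_{z_i}+L_{-1}^{(i)}$, and they commute. So these spaces form a local system, whose flat sections satisfy $\partial_{z_i}\phi=\phi\circ L_{-1}^{(i)}$.

Let $\Delta$ be a round disc with centre $c$ whose boundary avoids $z$. Suppose it contains at least two of the points, but not all of them. The *inner* configuration consists of the $u_k=z_k-c$ with $z_k\in\Delta$. The *outer* configuration is obtained by replacing these $z_k$ with the single point $c$. For an outer block $\psi$ with label $W$ at $c$, and an inner block $\phi$ with output $W$, put
$$\Phi_q(m\otimes m')=\sum_{d\ge0}q^d\,\psi\big(m\otimes\phi_d(m')\big).\tag{9}$$
Here $m'$ collects the inner arguments, and $m$ the others, including the one in $K'$.

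**Lemma 5.** *(a) The series (9) converges in a neighbourhood of $|q|\le1$, locally uniformly in the configuration and the blocks.*

*(b) The map $\psi\otimes\phi\mapsto\Phi_1$ is an isomorphism*
$$\bigoplus_WB_{\rm out}(\dots,W,\dots;K)\otimes B_{\rm in}(\dots;W)\longrightarrow B_z(\dots;K).$$
*It commutes with parallel transport as $z$ and $\Delta$ move.*

*(c) Cutting along two disjoint circles gives the same decomposition in either order.*

*Proof.* (a) The series (9) is (7) for the algebraic family $t-c=qs$ in $\mathbb P^1\times\mathbb P^1$. Its marked points are $s=u_k$, the outer points $t=z_j$, and $t=\infty$. The base is the affine variety of parameters $(z_j,c,u_k,q)$ for which both configurations consist of distinct points and $c+qu_k\neq z_j$. By Proposition 4, finitely many vectors $m_\alpha$ generate the coinvariants over its coordinate ring.

The section $(t-c)\,\nu\,dt$ acts at $c$ as $L_0$. Invariance of $\psi$ under this section trades $D$ on $W$ for an operator $H$ on the other outer modules. Thus $q\partial_q\Phi_q=\Phi_q\circ H$.

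Express each $Hm_\alpha$ in terms of the generators. By Lemma 3, the vector $v=(\Phi_q(m_\alpha))_\alpha=\sum v_dq^d$ then satisfies $q\partial_qv=Av$, where $A=\sum A_dq^d$ is regular on the base. Locally uniformly, $\|A_d\|\le\kappa\rho^{-d}$ for some $\kappa$ and some $\rho>1$. For $d>\kappa$ the equation gives
$$\rho^d\|v_d\|\le\frac{\kappa}{d-\kappa}\sum_{e<d}\rho^e\|v_e\|.$$
So $\rho^d\|v_d\|$ grows at most polynomially, which proves (a).

(b) By (a) and Lemma 3, $\Phi_q$ is a block on the fibre over $q$. The fibre over $q=1$ is $(\mathbb P^1,z)$.

If $\psi$ and $\phi$ are flat, termwise differentiation gives $\partial_{z_i}\Phi_1=\Phi_1\circ L_{-1}^{(i)}$. It also gives $\partial_c\Phi_1=0$, because invariance under $\nu\,ds$ says that $L_{-1}\phi_{d-1}=\phi_d\circ\sum_kL_{-1}^{(k)}$. So the map commutes with parallel transport.

The map $\psi\otimes\phi\mapsto\Phi_q$ is bijective at $q=0$ by Proposition 2(b), and hence for small $q>0$ by Proposition 4. By (E), $\phi\mapsto q^D\phi\,q^{-D}$ identifies the blocks at $u$ with those at $qu$. After rescaling the inner arguments, $\Phi_q$ is $\Phi_1$ for this rescaled block. So our map is bijective when the inner points are close to $c$. By parallel transport it is always bijective.

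(c) Composing three blocks in the two orders gives the two iterated sums of one double series $\sum c_{d,e}$. Let $e$ be the index belonging to a disc that does not contain the other, and put
$$G(p,q)=\sum_dp^d\sum_eq^ec_{d,e}.$$
For $|q|$ near $1$, the inner sum composes two of the blocks, up to rescaling, with the points in that disc rotated and slightly dilated about its centre. These points stay off the other circle. By (a), $G$ is holomorphic near the torus $|p|=|q|=1$. Its Laurent coefficients are the $c_{d,e}$, so the double series converges absolutely. ∎

## 6. Semisimplicity

Fix $X\in\mathscr W$. Suppose a disc contains exactly two of the points, labelled $X$ and $X'$. Its *vacuum projector* is the projection onto the summand $W=V$ in Lemma 5(b). Since $V\cong V'$, part (ii) gives $\dim B(X,X';V)=1$. So the rank of the projector is the dimension of the space of blocks with that pair replaced by $V$.

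Place $X'$ at $0$, and place copies of $X$ at the points
$$z_k=r_ke^{i\theta_k},\qquad r_k>0,\qquad \pi\ge\theta_1>\dots>\theta_n\ge0 .$$
The parameters $(r,\theta)$ form a convex set. Parallel transport therefore identifies all the spaces of blocks with output $K$ with a single space $E_n(K)$.

Let $e_k$ be the vacuum projector on $E_n(K)$ of a disc $|t|<\rho$, where $r_k<\rho<r_j$ for all $j\ne k$. These inequalities again define a convex set, so $e_k$ is well defined by Lemma 5(b).

**Lemma 6.** *On $E_2(X)$ we have $e_2e_1\ne0$.*

*Proof.* Suppose $e_2e_1=0$ on $E_2(X)$. Then it vanishes on every $E_2(W)$, since $e_1$ has rank $\delta_{W,X}$.

Let $n\ge3$ and $k<l$. Slide $z_k$ and $z_l$ along their rays into a disc about $0$ containing no other $z_j$, and cut along its boundary. This gives
$$E_n(K)=\bigoplus_WB_{\rm out}(\dots,W,\dots;K)\otimes E_2(W).$$
By Lemma 5(b) and (c), $e_k=1\otimes e_1$ and $e_l=1\otimes e_2$. So $e_le_k=0$ whenever $k<l$.

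It follows that the images of $e_1,\dots,e_n$ are linearly independent. Indeed, in a relation $\sum v_k=0$ with $v_k\in\operatorname{im}e_k$, let $v_l$ be the last nonzero term. Applying $e_l$ gives $v_l=0$.

Put $x=h_X$ and $y=h_{X'}$, and write $|v|$ for the sum of the coefficients of $v\in\mathcal F$. Summing dimensions over $K$ and using (8) gives
$$n\,|x^{n-1}|\ \le\ |x^ny|\ \le\ \Big(\max_W|xy\,h_W|\Big)\,|x^{n-1}|.$$
Here $|x^{n-1}|>0$, because $(xy)^{n-1}$ contains $h_V$. This is impossible for large $n$. ∎

The next step is the usual adjunction argument for duals, written directly in terms of blocks.

**Lemma 7.** *For all $J,K\in\mathscr W$ we have $N_{XJ}^K\le N_{X'K}^J$.*

*Proof.* Use only real configurations in increasing order, and discs centred on the real axis. For a given bracketing, the points and the ends of the diameters range over a convex set. So all spaces and decompositions below are well defined by parallel transport.

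Let $E=B(X,X',X,J;K)$. Let $e_1$ and $e_2$ be the vacuum projectors of the pairs of points $\{1,2\}$ and $\{2,3\}$. We bound the rank of $e_2e_1$ on both sides.

Cutting around $\{1,2,3\}$ gives $E=\bigoplus_WB(W,J;K)\otimes E_2(W)$, with $e_1$ and $e_2$ acting on the second factor. By Lemma 6, the summand $W=X$ shows that
$$\operatorname{rank}(e_2e_1)\ge N_{XJ}^K.$$

Now cut around $\{3,4\}$ and $\{2,3,4\}$. By Lemma 5(c), we get compatible decompositions, with $S,T$ running through $\mathscr W$:
$$\begin{aligned}E&=\bigoplus_TB(X,X',T;K)\otimes B(X,J;T)\\&=\bigoplus_{S,T}B(X,S;K)\otimes B(X',T;S)\otimes B(X,J;T)\\&=\bigoplus_SB(X,S;K)\otimes B(X',X,J;S).\end{aligned}$$

In the first line, $e_1$ acts on the first factor, with rank $\delta_{T,K}$. So its image is $u\otimes B(X,J;K)$ for one vector $u\in B(X,X',K;K)$.

In the last line, $e_2$ acts on the second factor, with rank $\delta_{S,J}$. So it kills the summands $S\neq J$. On the summand $S=J$ it factors through $1\otimes\beta$ for one functional $\beta$ on $B(X',X,J;J)$.

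Reading both facts in the middle line, $e_2(u\otimes f)$ depends on $f$ only through the functional $\beta(\,\cdot\otimes f)$ on $B(X',K;J)$. Hence $\operatorname{rank}(e_2e_1)\le N_{X'K}^J$. ∎

**Proof of (iii).** Applying Lemma 7 also to $(X',K,J)$ gives $(*)$. Thus the real matrix of multiplication by $h_{X'}$ is the transpose of that of $h_X$. All these matrices commute, so they are normal and simultaneously diagonalizable over $\mathbb C$. The regular representation is faithful, so $\mathcal F\otimes\mathbb C$ is a product of copies of $\mathbb C$. This completes the proof of the theorem. ∎
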